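# Existence of vortex solitons in a spin-orbit-coupled laser with a strong saturable absorber

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional equations of a laser with saturable gain, saturable absorption and spin-orbit coupling (SOC), without diffusion or a trap. Their vortex-antivortex (VAV) and semi-vortex (SV) solitons have been known only numerically. We prove that they exist when the absorption coefficient $a$ is large. For every SOC strength $|\beta|<1$ there are two SVs and four VAVs at each gain in an interval whose width grows as $a/\ln^2a$. For weak SOC there are two solitons with vorticities $(m-1,m+1)$ for every integer $m$. The unbleached absorber acts as a self-induced wall, which leads to Bessel profiles, closed-form relations between gain, power and chemical potential, and a threshold law with exponent $2/3$. We do not prove stability. We do prove that broad VAVs are unstable far above their threshold.

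## I. Introduction

In a planar microcavity, the splitting of the TE and TM resonances couples the two circular polarizations through second spatial derivatives. This photonic SOC binds components whose vorticities differ by 2. Its first-order counterpart stabilizes two-dimensional solitons in atomic condensates [1], and the second-order coupling supports vortex complexes in trapped polariton condensates [2]. A laser with a saturable absorber needs no trap to localize light. Its scalar solitons, including multiply charged vortices, have been computed extensively by Rosanov and co-workers [3–5].

Mayteevarunyoo, Malomed and Skryabin [6] added SOC to this laser model (see also the review [7]). Among states with vorticities $(m-1,m+1)$, they computed two stable species, VAVs with $m=0$ and SVs with $m=1$. For $a=2$ and $\beta=0.1$, these are stable at gains $2.047<g<2.097$ and $2.095<g<2.120$, respectively. The SV window closes at $\beta=0.24$, and states with $m\ge2$ were not constructed.

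To our knowledge, none of these states has been proved to exist, even without SOC. The linear part of the model is purely dispersive and the nonlinearity is purely dissipative, so the model is close neither to a Hamiltonian system nor to a gradient system. The existence theorems for complex Ginzburg–Landau equations in [8–10] concern power nonlinearities, and treat parameters near a variational case, bounded domains, or one dimension.

Here we prove existence and multiplicity for a strong absorber. The result covers both species at all $|\beta|<1$, and every higher vorticity at weak SOC. The field bleaches a disc or an annulus, and the surrounding absorber confines it through a thin layer. The emergence of a free boundary from such a layer is familiar in flame theory [11], where the equations are real and obey a maximum principle. In the present complex problem we use convexity of the field amplitude instead.

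The required size of $a$ is not explicit, so the theorem does not certify the computations at $a=2$. Their stability statements also remain numerical.

Section II presents the model, some exact consequences and the theorem. Section III contains the construction and its application to each species. Section IV concludes the paper.

## II. The model and analytical estimates

The diffusion-free model of [6] is

$$
i\partial_t\psi_\pm=-\nabla^2\psi_\pm+if(n)\psi_\pm+\beta(\partial_x\mp i\partial_y)^2\psi_\mp,\qquad
f=-1+\frac{g}{1+\varepsilon n}-\frac{a}{1+n},\tag{1}
$$

where $n=|\psi_+|^2+|\psi_-|^2$, $0<\varepsilon<1$ and $|\beta|<1$. We seek solitons

$$
\psi_\pm=\phi_\pm(r)\,e^{-i\mu t+i(m\mp1)\theta}\tag{2}
$$

with real $\mu$ and power $N=\int n\,d^2r$. Reflecting $y$ and exchanging the components reverses $m$, while $\psi_-\to-\psi_-$ reverses $\beta$. We therefore take $m\ge0$ and $\beta\ge0$.

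Put $U=(\phi_++\phi_-,\ \phi_+-\phi_-)/\sqrt2$, so that $n=|U|^2$, and define

$$
d_{1,2}=1\mp\beta,\qquad D_1=U_1'+\frac{U_1-mU_2}{r},\qquad D_2=U_2'+\frac{U_2-mU_1}{r}.
$$

The stationary equations become

$$
(\mu-if)U=HU,\qquad HU=-\Big(d_1D_1'+\frac{m d_2D_2}{r},\ \ d_2D_2'+\frac{md_1D_1}{r}\Big).\tag{3}
$$

Here $H$ is the Lamé operator of plane elasticity at angular number $m$. On any radial interval,

$$
\int \bar U\cdot HU\,r\,dr=\int\sum_jd_j|D_j|^2\,r\,dr-\Big[r\sum_jd_j\bar U_jD_j\Big].\tag{4}
$$

On the whole plane, $\langle U,HU\rangle\ge(1-\beta)\|\nabla U\|^2$, where gradient norms refer to the two-dimensional field (2).

With $b=1/\varepsilon$ and the excess gain $G=g/\varepsilon-a$, we have

$$
f=-1+\frac{G}{n+b}-a\Gamma(n),\qquad \Gamma(n)=\frac{b-1}{(n+1)(n+b)}.\tag{5}
$$

**Necessary conditions.** Equation (4) gives $\mu N=\langle U,HU\rangle$ and $\int fn\,d^2r=0$. Hence every soliton has $\mu>0$, and $f$ must be positive somewhere. With $p=n+1$, the sign of $f$ is that of $-p^2+(G-b+1)p-a(b-1)$. It follows that

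$$
g>\big(\sqrt{\varepsilon a}+\sqrt{1-\varepsilon}\big)^2.\tag{6}
$$

The bound printed in [6] lacks the square. For $a=2$ and $\varepsilon=0.1$, Eq. (6) requires $g>1.948$. The unstable branches reported there down to $g\approx1.84$ thus cannot be exact solutions below this value. The reported stable windows are unaffected.

**Reduction of the VAVs.** For $m=0$, each of $U_1$ and $U_2$ can be excited alone. If $w(r)e^{i\theta-i\mu t}$ solves the one-component equation without SOC, then

$$
\phi_+=\pm\phi_-=\frac1{\sqrt2}\,w\Big(\frac{r}{\sqrt{1\mp\beta}}\Big)\tag{7}
$$

gives two exact VAVs, with radial and azimuthal polarization.

**The layer problem.** The edge of a soliton is described by

$$
d_ju_j''=-i\Gamma(|u|^2)u_j,\qquad u\in L^2(-\infty,0),\qquad |u(0)|=1 .\tag{8}
$$

We show below that $|u|$ increases and that $u'(\infty)$ exists. Define

$$
h=\sum_jd_j|u_j'(\infty)|^2,\qquad I=\int_{-\infty}^\infty\Gamma(|u|^2)|u|^2\,d\xi .
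$$

At $\beta=0$ the two components solve the same linear equation and decay, so they are proportional and (8) is scalar. The unstable manifold of $u=0$ is then two-dimensional and is swept out by phase rotations and translations. The scalar layer is therefore unique up to a phase. Its constants $h_0$ and $I_0$ depend only on $\varepsilon$.

We write $j_{l,k}$ for the $k$th positive zero of $J_l$.

**Theorem.** *Fix $\varepsilon\in(0,1)$ and an integer $m$. Let $|\beta|<1$ if $|m|\le1$, and let $|\beta|$ be sufficiently small if $|m|\ge2$. There is $\gamma_*>0$ such that, for each $\gamma>\gamma_*$ and all sufficiently large $a$, Eq. (1) has at least two distinct, exponentially localized solitons (2) for every $g$ in*

$$
\varepsilon\big(a+\gamma a^{2/3}\big)\le g\le\varepsilon\Big(a+\frac{a}{\ln^2a}\Big).\tag{9}
$$

*For $m=0$ there are two of each polarization. The bound on $|\beta|$ depends only on $m$ and $\varepsilon$ when $|m|\ge3$. When $|m|=2$ it may also depend on $a$ and $g$.*

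*For $|m|\le1$, the rescaled profiles converge as $a\to\infty$ to a Dirichlet eigenfunction of the unit disc, with eigenvalue $\nu$, and*

$$
G\simeq\frac{ha}{\mu}+2I\sqrt{\frac{a\mu}{\nu}},\qquad N\simeq\frac{\pi h\nu a}{\mu^2},\tag{10}
$$

*where $\simeq$ means that the ratio tends to 1. The constants are as follows.*

- *For VAVs, $(\nu,h,I)=(j_{1,1}^2,h_0,I_0)$, and $N$ carries an extra factor $1\mp\beta$.*
- *For SVs at $\beta=0$, $(\nu,h,I)=(j_{0,1}^2,h_0,I_0)$.*
- *For SVs at $\beta\ne0$, $\nu$ is the first positive root of Eq. (19) below. Equation (10) holds along subsequences, with $h$ and $I$ given by a solution of (8).*

*In the first two cases one may take $\gamma_*=3(h_0I_0^2/\nu)^{1/3}$.*

If $\beta\neq0$, both components of these solitons are nonzero. Otherwise the surviving component would solve an Euler equation, which has no nonzero exponentially decaying solution.

## III. Analytical results

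### A. The absorber as a wall

Measure $r$ in units of the outermost radius $R$ at which $n=1$. Set $\Lambda=R\sqrt a$, $\kappa=G/a$ and $z=R^2(\mu+i)$. Equation (3) becomes

$$
(H-i\Lambda^2W)U=zU,\qquad W=\Gamma(n)-\frac{\kappa}{n+b},\qquad \operatorname{Im}z=\frac{\Lambda^2}{a}.\tag{11}
$$

We first solve the linear problem for a trial intensity. Three geometries are needed for the bleached region $\Omega$.

- **Disc:** $m=1$ and $\Omega=\{r<1\}$.
- **Cored disc:** $m=2$, $\beta=0$ and $\Omega=\{\rho<r<1\}$, with $\rho=\tau/\Lambda$. This case produces the scalar unit vortex $w$ in (7).
- **Annulus:** $m\ge3$, $\beta$ is small and $\Omega=\{\rho<r<1\}$, with $\rho=\tau<1$.

The parameter $\tau$ lies in a fixed interval $[\tau_0,\tau_1]$ with $\tau_0>0$, chosen in Secs. III C and III E. We call the boundary circles of $\Omega$ *edges*. The inner edge of the cored disc is the *core*, and all other edges are *walls*. Let $\zeta(r)$ be the distance to the nearest edge. As $\Lambda\to\infty$, $\Omega$ tends to a disc or annulus $\Omega_\infty$.

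Let $\nu$ be the lowest Dirichlet eigenvalue of $H$ in $\Omega_\infty$ at the given $m$, with normalized eigenfunction $\Phi$. We check in Secs. III C–E that $\nu$ is simple, that $\Phi(0)\ne0$ for the disc, and that $\Phi'(0)\neq0$ at a core.

The function $\Phi$ cannot vanish on an interior circle. Otherwise its restriction to one side, extended by zero, would be a lowest eigenfunction vanishing on an interval. Uniqueness for ordinary differential equations also gives $\Phi'\ne0$ at each wall. Hence there is $c_1\in(0,1]$, uniform in $\tau$, such that

$$
|\Phi(r)|\ge c_1\,\zeta(r)\,|\Phi'(\text{edge})|\tag{12}
$$

for each edge of the limiting geometry.

Let $q\ge0$ be continuous and vanish at infinity. For a constant $\delta>0$ fixed below, define

$$
\hat q=\max\{q,(\delta\Lambda\zeta)^2\}\ \text{ in }\Omega,\qquad \hat q=\min\{q,2\}\ \text{ outside }\Omega,
$$

and use $\hat q$ in place of $n$ in $W$. For small $\kappa\ge0$,

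$$
\tfrac12\Gamma(2)\le W\le1\ \text{ outside }\Omega,\qquad
|W|\le\frac{C}{(1+\Lambda\zeta)^4}+\frac{C\kappa}{(1+\Lambda\zeta)^2}\ \text{ in }\Omega.\tag{13}
$$

Constants $C$ may depend on $\delta$.

All limits below are taken along sequences with $\Lambda\to\infty$, $\kappa\ln\Lambda\to0$, convergent $\beta$ and $\tau$, and arbitrary $q$. We pass to subsequences freely. Bounds established along every such sequence hold uniformly once $1/\Lambda$ and $\kappa\ln\Lambda$ are small.

**Lemma 1.** *The operator $L=H-i\Lambda^2W$ has exactly one eigenvalue $z$ near $\nu$. It is simple, $z\to\nu$, and its normalized eigenfunction converges in $L^2$ to $\Phi$, up to a phase.*

*Proof.* Since $W$ is real and bounded, $L+1$ is invertible. Let $(L+1)U=F$ with $\|F\|\le1$, and put

$$
\mathcal E=\|\nabla U\|^2+\Lambda^2\int_{\mathbb R^2\setminus\Omega}|U|^2d^2r .
$$

The real part of $\langle U,F\rangle$ bounds $\|U\|$ and $\|\nabla U\|$.

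Near a wall, the one-dimensional trace and Cauchy–Schwarz inequalities give $|U|^2\le C(\zeta+1/\Lambda)\mathcal E$. Near a core we use $\int|U|^2r^{-2}d^2r\le\|\nabla U\|^2$. The negative part of $W$ therefore contributes at most $C\kappa\ln\Lambda\,(\mathcal E+1)$ to $\Lambda^2\int W|U|^2$. The imaginary part of $\langle U,F\rangle$ now gives $\mathcal E\le C$.

Thus the functions $U$ are precompact in $L^2$, and their limits lie in $H_0^1(\Omega_\infty)$. Away from the edges $\Lambda^2W\to0$, and the point to which a core shrinks has zero capacity. So if $F$ converges weakly, $U$ converges strongly to the solution of the Dirichlet problem.

Consequently $(L+1)^{-1}$ converges in norm to the compact Dirichlet resolvent, extended by zero. An isolated simple eigenvalue and its projection are continuous under norm convergence [12]. ∎

Let $U$ now denote this eigenfunction. Near a wall, let $\xi=\pm\Lambda\zeta$ be the signed distance, positive in $\Omega$. Near a core, let $\xi=\Lambda r$.

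Define $n_*(r)$ to equal $|U(\rho)|^2$ on and below the inner third of $(\rho,1)$, to equal $|U(1)|^2$ on and beyond the outer third, and to be linear in between. For the disc, put $n_*=|U(1)|^2$.

**Lemma 2.** *For a suitable $\delta$, $U$ does not vanish on the edges. Normalize it by $|U|=1$ on one edge. Then:*

1. *$|U|\le C(1+\Lambda\zeta)$ in $\Omega$, and $|U|\le Ce^{-\Lambda\zeta/C}$ outside $\Omega$.*
2. *Near that edge, $U$ converges locally in $C^1$ to a function $u(\xi)$ with $S=\lim_{\xi\to\infty}u/\xi\ne0$. Moreover, $U/\Lambda$ converges, in $L^2$ and locally uniformly away from the edges, to the multiple $V$ of $\Phi$ whose slope into $\Omega$ at that edge is $S$.*
3. *The function $\tilde q=|U|^2/n_*$ satisfies $\tilde q\ge\frac12+(\delta\Lambda\zeta)^2$ in $\Omega$ and $\tilde q\le\frac32$ outside $\Omega$.*

*Proof.* Consider a wall first, and provisionally normalize by $|U|^2+|\partial_\xi U|^2=1$ there.

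*Step 1: exterior decay.* For $r$ outside $\Omega$, let $E(r)$ be the radial integral of $\sum d_j|D_j|^2+\Lambda^2|U|^2$, with weight $r$, over the exterior region beyond $r$, directed away from the wall. The real and imaginary parts of (4), together with (13), give

$$
E\le Cr|U||D|\le (C/\Lambda)|E'| .
$$

At the wall $E\le C\Lambda$, so $E\le C\Lambda e^{-\Lambda\zeta/C}$.

Apply the interior elliptic estimate on discs of radius $1/\Lambda$. A ring of width $2/\Lambda$ at radius $r$ contains a number of order $1+\Lambda r$ of disjoint such discs, all equivalent by rotation. Hence $|U|^2\le C\Lambda e^{-\Lambda\zeta/C}/(1+\Lambda r)$, which gives the exterior bound after enlarging $C$. Within a distance $1/\Lambda$ of the wall, the bound follows directly from Eq. (14).

*Step 2: the layer.* Near the wall,

$$
d_j\partial_\xi^2U_j=-iWU_j+O\big(|\partial_\xi U|/\Lambda+|U|/\Lambda^2\big).\tag{14}
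$$

Let $W_\infty$ be a weak-$*$ limit of $W$. Then $U$ converges locally in $C^1$ to a nonzero solution of $d_ju_j''=-iW_\infty u_j$ that decays at $-\infty$. For $\xi<0$ we have $\Gamma(2)\le W_\infty\le1$.

Let $v$ be a nonzero component of $u$, with coefficient $d<2$. Because $W_\infty$ is real,

$$
\operatorname{Re}\bar vv'=\int_{-\infty}^\xi|v'|^2d\xi>0,\qquad |v|''=|v|\,[\operatorname{Im}(v'/v)]^2\ge0 .
$$

So $|v|$ is positive, increasing and convex. With $L^2$ norms taken on $\xi<0$,

$$
\Gamma(2)\|v\|^2\le d|v(0)||v'(0)|,\qquad |v(0)|^2\le2\|v\|\|v'\|,\qquad |v'(0)|^2\le\frac2d\|v\|\|v'\| .
$$

These imply $|v(0)|^2\le4\sqrt d\,\|v'\|^2/\Gamma(2)$. Also $\|v'\|^2=|v(0)|\,|v|'(0)$. Convexity therefore yields

$$
|u(\xi)|\ge|u(0)|(1+c_0\xi)\quad(\xi\ge0),\qquad c_0=\Gamma(2)/6.\tag{15}
$$

The constant $c_0$ does not depend on $\delta$. Since $u(0)\ne0$, we may renormalize to $|U|=1$ at the wall.

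*Step 3: matching.* Let $\zeta_0$ be half the radial width of $\Omega$. By (13), the integral of $(1+\xi)|W|$ over $0\le\xi\le\Lambda\zeta_0$ is at most $C(1+\kappa\ln\Lambda)$. Gronwall's inequality applied to (14) gives $|\partial_\xi U|\le C$ on this interval. A further integration gives, for $\xi\ge\xi_1\ge1$,

$$
|\partial_\xi U(\xi)-\partial_\xi U(\xi_1)|\le C(\xi_1^{-2}+\kappa\ln\Lambda+\zeta).
$$

In the limit, $u'=S+O(\xi^{-2})$, and $|S|\ge c_0$ by (15). Hence, for fixed $\xi_1$,

$$
|U-S\xi|\le C+\big[C(\xi_1^{-2}+\zeta)+o(1)\big]\xi,\qquad \xi_1\le\xi\le\Lambda\zeta_0.\tag{16}
$$

Thus $U/\Lambda$ converges on $0<\zeta\le\zeta_0$ to a function $V=S\zeta+O(\zeta^2)$. By Lemma 1, $\|U\|/\Lambda$ has a finite nonzero limit and $V$ is a multiple of $\Phi$. Elliptic regularity extends the convergence over the interior. This proves statements 1 and 2 at walls.

*Step 4: the core.* Here $\beta=0$ and the eigenfunction has only the component $\phi_+$, with vorticity 1. Normalize by $\partial_\xi\phi_+(0)=1$, and put $D=\partial_\xi\phi_++\phi_+/\xi$. Then

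$$
\partial_\xi D=-(iW+z/\Lambda^2)\phi_+,\qquad \phi_+=\frac1\xi\int_0^\xi sD(s)\,ds .
$$

The Gronwall argument of Step 3 applies to $D$ and gives (16), with $S=D(\infty)/2$ evaluated on the limit $u$.

The amplitude $A=|u|$ satisfies $A''+A'/\xi-A/\xi^2\ge0$. Both $A/\xi$ and $A'+A/\xi$ are therefore nondecreasing. After normalizing to $A(\tau)=1$, we have $A\le1$ for $\xi\le\tau$ and $A\ge1+(\xi-\tau)/\tau_1$ for $\xi\ge\tau$. In this geometry we replace $c_0$ by $\min\{c_0,1/\tau_1\}$.

*Step 5: choice of $\delta$.* Outside $\Omega$, the monotonicity of $|u|$ and Step 1 give $\tilde q\le1+o(1)$. Inside $\Omega$, take $\xi_1$ large and then $\zeta_1$ small. There are three ranges.

- For $\xi\le\xi_1$, local convergence gives $|U|\ge1+c_0\Lambda\zeta-o(1)$.
- For $\xi\ge\xi_1$ and $\zeta\le\zeta_1$, Eq. (16) gives $|U|\ge\frac34c_0\Lambda\zeta$.
- For $\zeta\ge\zeta_1$, Eq. (12) gives $|U|\ge\Lambda[c_0c_1\zeta-o(1)]$, in the normalization of either edge.

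Statement 3 follows with $\delta=c_0c_1/2$. ∎

### B. Two self-consistent solutions

For $a$ and $g$ as in (9), we have $\gamma a^{-1/3}\le\kappa\le(\ln a)^{-2}$. Put

$$
\Lambda_-=\alpha/\kappa,\qquad \Lambda_0=\chi a^{1/3},\qquad \Lambda_+=\sqrt{\kappa a}/\alpha ,
$$

where $\chi>0$ is chosen below and $\alpha$ is small enough that $\Lambda_-<\Lambda_0<\Lambda_+$. As $a\to\infty$, both $1/\Lambda$ and $\kappa\ln\Lambda$ tend to zero uniformly on $[\Lambda_-,\Lambda_+]$, so the lemmas apply.

With $\|U\|=1$, define the mismatches

$$
M_1=\operatorname{Im}z-\Lambda^2/a,\qquad M_2=|U(\rho)|^2-|U(1)|^2 .
$$

Consider the map

$$
\mathcal T(q,\Lambda,\tau)=\big(\tilde q,\ \Pi(\Lambda\mp M_1),\ \Pi(\tau-M_2)\big),
$$

where $\Pi$ is the nearest-point projection onto the relevant interval. We use the upper sign on $[\Lambda_-,\Lambda_0]$ and the lower sign on $[\Lambda_0,\Lambda_+]$. For the disc, $\tau$ and $M_2$ are omitted.

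Give $q$ the supremum norm. The map is continuous: the potentials converge boundedly almost everywhere and uniformly at infinity, and the eigenvalue is simple. Its range is precompact for fixed $a$, because the eigenfunctions are bounded in $H^2$ and decay exponentially, uniformly, and $n_*$ is bounded below. Schauder's theorem states that a continuous self-map of a nonempty closed convex subset of a Banach space with precompact range has a fixed point. We obtain one for each of the two intervals of $\Lambda$.

At a fixed point, statement 3 of Lemma 2 gives $\hat q=q$. The limit $u$ at each wall therefore solves (8). Statement 2 gives

$$
\frac{|U(\rho)|}{|U(1)|}\to\frac{|\Phi'(\text{inner edge})|}{|\Phi'(1)|}\,\frac{|S_{\rm out}|}{|S_{\rm in}|}.\tag{17}
$$

In Secs. III C and III E we choose $\tau_0$ and $\tau_1$ so that this limit is below 1 at $\tau_0$ and above 1 at $\tau_1$. The map then moves both endpoints inward. Hence $\tau$ is interior and $M_2=0$.

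We can now normalize to $n_*\equiv1$, so that $q=|U|^2=n$. The imaginary part of (4) gives the exact power balance

$$
\operatorname{Im}z\;\Lambda^{-2}\!\int n\,d^2r=\kappa\int\frac{n}{n+b}\,d^2r-\int\Gamma(n)\,n\,d^2r .
$$

By Lemma 2 and dominated convergence,

$$
\Lambda^{-2}\!\int n\,d^2r\to N_0=\|V\|^2,\qquad
\int\frac{n\,d^2r}{n+b}\to\mathcal A,\qquad
\Lambda\!\int\Gamma n\,d^2r\to P=2\pi\sum_{\rm walls}r_{\rm w}I_{\rm w}.
$$

Here $\mathcal A$ is the area of $\Omega_\infty$, and $r_{\rm w}$ and $I_{\rm w}$ are the radius and layer constant of a wall. A core contributes only $O(\Lambda^{-2}\ln\Lambda)$ to $\int\Gamma n\,d^2r$. All possible limits $(N_0,\mathcal A,P)$ are bounded above and away from zero, by Lemma 2.

Thus $M_1$ has the sign of

$$
\kappa\mathcal A\,[1+o(1)]-\frac P\Lambda\,[1+o(1)]-\frac{N_0\Lambda^2}{a}\,[1+o(1)].\tag{18}
$$

For small $\alpha$, this is negative at $\Lambda_-$ and at $\Lambda_+$. Define

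$$
\gamma_*=\inf_{\chi>0}\ \sup\ \frac{N_0\chi^2+P/\chi}{\mathcal A},
$$

with the supremum taken over the possible limits. For $\gamma>\gamma_*$, a suitable $\chi$ makes (18) positive at $\Lambda_0$.

The map therefore moves the endpoints of both $\Lambda$ intervals inward, so $M_1=0$ at both fixed points. Each solves (11) and gives an exact soliton, with $R=\Lambda/\sqrt a$ and $\mu=\operatorname{Re}z/R^2$. Exterior decay and the strict monotonicity of the layer show that $R$ is the outermost radius at which $n=1$. The two solitons are distinct: the *narrow* one has $\Lambda<\Lambda_0$, and the *broad* one has $\Lambda>\Lambda_0$.

When $\Omega_\infty$ is a disc, $\mathcal A=\pi$ and $P=2\pi I$. Pairing $(H-\nu)(rV')=2\nu V$ with $V$ and integrating by parts gives $N_0=\pi h/\nu$. Setting (18) to zero, and using $\Lambda^2\simeq a\nu/\mu$ and $N\simeq R^2\Lambda^2N_0$, yields (10). When $h$ and $I$ are unique, minimization over $\chi$ gives $\gamma_*=3(hI^2/\nu)^{1/3}$.

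It remains to verify the stated properties of $\Phi$ and the endpoint signs in (17).

### C. Vortex-antivortex complexes, $m=0$

By (7), it suffices to treat the cored disc. Its lowest eigenfunction is $\phi_+\propto J_1(j_{1,1}r)$, $\phi_-=0$. It is simple and has nonzero slope at the origin.

At a fixed point, the limit at the core solves

$$
u''+u'/\xi-u/\xi^2=-i\Gamma(|u|^2)u,\qquad |u(\tau)|=1 .
$$

This problem does not involve $\delta$, so $\tau_0$ and $\tau_1$ can be chosen before $\delta$. The limit (17) equals

$$
\frac{\sqrt{h_0}}{2|S|\,|J_0(j_{1,1})|}.
$$

Since $|u|/\xi$ is nondecreasing, $|S|\ge1/\tau$. The limit is therefore below 1 for small $\tau_0$.

Now let $\tau\to\infty$. The translates $u(\tau+\cdot)$ are bounded by 1 on the left, and converge locally to a solution of $u''=-i\Gamma u$. On the left half-line, its flux $-\operatorname{Im}\bar uu'$ is bounded and has derivative at least $\Gamma(1)|u|^2$. This solution is thus square integrable there, and is the scalar layer.

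By (15) and the monotonicity of $A'+A/\xi$, we have $A\ge c(\xi-\tau)$ for $\xi\ge\tau$, with $c>0$ independent of large $\tau$. Hence $|D'|=\Gamma(A^2)A\le C(1+\xi-\tau)^{-3}$, uniformly in $\tau$. It follows that

$$
2|S|=|D(\infty)|\to\sqrt{h_0}.
$$

The limit (17) approaches $1/|J_0(j_{1,1})|>1$, so a large $\tau_1$ has the required sign. This proves the theorem for VAVs.

### D. Semi-vortex complexes, $m=1$

We use the classical Bessel solutions of the Lamé system (see, e.g., [13]). With $k_j=\sqrt{\nu/d_j}$, the regular solutions of $HU=\nu U$ are spanned by

$$
(\phi_+,\phi_-)=\big(J_0(k_1r),-J_2(k_1r)\big)\quad\text{and}\quad\big(J_0(k_2r),J_2(k_2r)\big).
$$

The Dirichlet condition is

$$
J_0(k_1)J_2(k_2)+J_2(k_1)J_0(k_2)=0 .\tag{19}
$$

Here $k_1\ge k_2$. The left side is positive while $0<k_1<j_{0,1}$. It is nonpositive at the first $\nu$ for which $k_2=j_{0,1}$ or $k_1=j_{2,1}$, because $J_0\le0$ on $[j_{0,1},j_{2,1}]$.

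At the first root we therefore have $J_2(k_2)>0$ and $J_2(k_1)\ge0$. The condition $\phi_-(1)=0$ then fixes the eigenfunction up to a factor:

$$
\phi_+=J_2(k_2)J_0(k_1r)+J_2(k_1)J_0(k_2r),\qquad
\phi_-=J_2(k_1)J_2(k_2r)-J_2(k_2)J_2(k_1r).
$$

So $\nu$ is simple and $\phi_+(0)>0$. There is no inner edge, and the theorem follows for all $|\beta|<1$.

### E. Higher vorticities, $m\ge2$

Let $m\ge3$ and $s=m-1\ge2$. At $\beta=0$, the lowest eigenfunction of the annulus is simple, with $\phi_-=0$ and

$$
\phi_+=Z(r)=J_s(kr)Y_s(k\rho)-Y_s(kr)J_s(k\rho),\qquad Z(1)=0 .
$$

Both walls have $|S|=\sqrt{h_0}$, so the limit (17) is $|Z'(\rho)/Z'(1)|$.

As $\rho\to0$, we have $k\to j_{s,1}$, and the Bessel Wronskian gives

$$
\Big|\frac{Z'(\rho)}{Z'(1)}\Big|=\frac{|Y_s(k)|}{\rho\,|Y_s(k\rho)|}=O(\rho^{s-1})\to0 .
$$

On the other hand, multiplying Bessel's equation by $Z'$ gives

$$
Z'(\rho)^2-Z'(1)^2=2\int_\rho^1\Big(Z'^2-\frac{s^2Z^2}{r^2}\Big)\frac{dr}{r}.
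$$

By Poincaré's inequality, this is positive when $\pi^2\rho^3>s^2(1-\rho)^2$. Suitable $\tau_0$ and $\tau_1$ therefore exist.

Simplicity and (12) persist for small $\beta$, uniformly on $[\tau_0,\tau_1]$. The endpoint signs persist uniformly in large $a$ as well. Otherwise a sequence of fixed points with $\beta\to0$, $\Lambda\to\infty$ and $\kappa\ln\Lambda\to0$ would contradict (17).

For $m=2$, Sec. III C gives the result at $\beta=0$. Fix $a$ and $g$. The SOC term is $\beta$ times an operator bounded relative to $\nabla^2$. By Lemma 1, the resolvents are uniformly bounded on a circle around $\nu$. Hence $\mathcal T$ remains defined and compact for small $\beta$, and converges uniformly to its form at $\beta=0$.

Its fixed points accumulate only at fixed points for $\beta=0$. Those have interior $(\Lambda,\tau)$, and statement 3 of Lemma 2 leaves a margin in both cutoffs. The fixed points for small $\beta$ therefore again give two distinct solitons. This completes the proof of the theorem. ∎

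### F. Instability far above the threshold

**Proposition.** *For each $\varepsilon$ and $|\beta|<1$ there is $\gamma'$ such that, for large $a$, the broad VAVs constructed above are linearly unstable whenever $G\ge\gamma'a^{2/3}$.*

*Proof.* Scale the diffraction coefficient of the VAV to 1. An $m=0$ perturbation of the orthogonal polarization does not change $n$ to first order. It is governed by

$$
-d'(\partial_r^2+r^{-1}\partial_r-r^{-2})-i\Lambda^2W,\qquad d'=\frac{1\pm\beta}{1\mp\beta}.
$$

An eigenvalue $z'$ gives the growth rate $(\operatorname{Im}z'-\operatorname{Im}z)/R^2$.

Let $v_l\propto J_1(j_{1,l}r)$ be normalized on the unit disc. As $l\to\infty$, $2\pi r|v_l|^2$ tends weakly to 1 on compact subintervals of $(0,1)$, while $\int_0^1|V|^{-2}dr=\infty$. We can therefore fix $l$ with

$$
\int|v_l|^2|V|^{-2}d^2r>\pi/N_0+2 .
$$

Lemma 1 and statements 1 and 2 of Lemma 2 hold for any simple eigenvalue and any $d'>0$. They give a normalized eigenfunction $v\to v_l$ with $\Lambda^2\int\Gamma(n)|v|^2d^2r\le C/\Lambda$.

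By Fatou's lemma applied to the gain term,

$$
\operatorname{Im}z'\ge\kappa\,[\pi/N_0+2-o(1)]-C/\Lambda .
$$

The power balance gives $\operatorname{Im}z\le\kappa[\pi/N_0+o(1)]$. Hence $\operatorname{Im}z'-\operatorname{Im}z\ge\kappa-C/\Lambda$. This is positive for large $\gamma'$, since $\kappa\Lambda>\chi Ga^{-2/3}$ on the broad branch. ∎

## IV. Conclusion

For a strong absorber, the laser with SOC supports exact VAV and SV solitons at every $|\beta|<1$, and solitons of every vorticity at weak SOC. They occur in narrow and broad pairs over a gain interval of unbounded width.

For the VAVs, and for the SVs without SOC, the minimum of (10) locates the threshold of these families:

$$
g-\varepsilon a\simeq3\varepsilon\,(h_0I_0^2/\nu)^{1/3}a^{2/3}.
$$

The VAV threshold is independent of $\beta$. Its excess gain is lower than that of the fundamental soliton by the factor $(j_{0,1}/j_{1,1})^{2/3}\approx0.73$. This ordering agrees with the computations in [6]. So does the decrease of $\mu$ with $g$ on the broad branch, which is the behavior reported there for the stable states.

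The stability of the solitons near threshold remains unproved. The Proposition shows that broad VAVs can be stable only for $G=O(a^{2/3})$. Strong SOC at $|m|\ge2$ also remains open.
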